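\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\st}{\mathrm{st}}

\title{Sequentializing all surjective cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that a one-dimensional cellular automaton is surjective if and
  only if it can be evaluated in place by sweeping bijective block rules
  back and forth over the tape, with no additional states and no
  initialized cells. For every alphabet and radius $124$ sweeps suffice,
  and two suffice if the first cell is blank. In two dimensions there is a
  surjective cellular automaton for which no number of sweeps is enough.
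\end{abstract}

\section{Introduction}

A cellular automaton (CA) rewrites all its cells at once. A sequential
machine has to rewrite them in some order, and it then destroys values that
it still needs, unless it has somewhere to keep them. We ask which CA can be
evaluated by a machine that has no memory besides the tape and that erases
nothing. Such a machine moves a window along the tape and permutes the
possible contents of the window at each position.

Kari, Salo and Worsch~\cite{KSW} posed this problem and solved it for one
sweep. A left-to-right sweep realizes exactly the left-closing CA that
satisfy a divisibility condition. They also realized every bi-closing CA by
two sweeps. For reversible CA, block representations were known
earlier~\cite{Kari96}. These results say nothing about a surjective CA unless
it is a composition of closing ones. The paper~\cite{KSW} asks whether
alternating sweeps reach every surjective CA and whether a bounded number of
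alternations is enough, and it proposes the study of higher dimensions.

We show that on the line surjectivity is the only obstruction, and that the
number of sweeps is bounded by an absolute constant
(Theorem~\ref{thm:main}). In particular, every surjective CA is evaluated on
a tape of length $L$, apart from a bounded margin, by $O(L)$ local reversible
gates without ancillas. If one cell is known to be blank, a single round
trip suffices (Theorem~\ref{thm:two}). In the plane the corresponding
statement is false (Theorem~\ref{thm:plane}).

Our setting differs from the hierarchy of~\cite{KSW} in one respect. There,
each sweep must realize a CA by itself. Here only the final contents of the
tape are prescribed, and a sweep starts where the previous one ended. So we
settle the problem of evaluation in place, but make no claim about
compositions of closing CA.

The first sweep will track how many partial preimages of the output end in
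each possible way. This is a form of the subset constructions of
Welch~\cite{Hedlund} and Nasu~\cite{Nasu}. Splitting a map into two parts
that work in opposite directions is also a classical idea, when the
intermediate alphabet or subshift may be chosen freely~\cite{EM,KMT}. The
main difficulty here is arithmetic. The state of a sweep is stored in tape
cells, so the number of states must divide a power of the alphabet size, and
every state must give the correct answer. The number of states in the natural
construction need not have this property. We remove the unwanted primes by
deliberately changing the output at certain places, and then repair these
places with commutators. Commutators are used in the manner of
Barrington~\cite{Barrington} and of computation with borrowed
memory~\cite{catalytic}.

\subsection{Preliminaries}

The alphabet $S$ has $N\ge2$ symbols, among them $0$ and $1$. A positive
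integer is \emph{smooth} if it divides a power of $N$. We write
$[m]=\{1,\dots,m\}$, and $\sigma$ for the left shift. The all-ones row vector
is $\one$. Automata are finite, deterministic and complete.

Let $f$ be a CA on $S^\Z$ with radius $r\ge1$ and local rule $F$. Its de
Bruijn graph has vertex set $Q=S^{2r}$. For $q\in Q$ and $s\in S$ there is an
edge with \emph{input} $s$ and \emph{output} $F(qs)$, leading from $q$ to the
suffix of $qs$ of length $2r$. If a path has input $x_{[0,L)}$, then,
wherever it starts, its output agrees with $\sigma^{-r}f(x)$ on $[2r,L)$.

For a word $w$ let $M_w(q,q')$ be the number of paths from $q$ to $q'$ with
output $w$. Then $M_{ww'}=M_wM_{w'}$. The matrix $\sum_{|w|=t}M_w$ has all
row and column sums equal to $N^t$, and for $t\ge 2r$ all its entries equal
$N^t/|Q|$. If $f$ is surjective, the entries of each $M_w$ sum to
$|Q|$~\cite[Theorem~5.4]{Hedlund}. They then belong to $\{0,1\}$: two paths
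with the same ends and the same output could be closed up and repeated,
giving words with arbitrarily many preimages.

\section{Sweeps and programs}

\subsection{Definition of sweeps and programs}

Let $\chi$ be a permutation of $S^m$. The \emph{right sweep} of $\chi$ acts
on a word of length $L\ge m$ by applying $\chi$ to the windows $[i,i+m)$ for
$i=0,\dots,L-m$, in this order. The \emph{left sweep} uses the opposite
order. The rule is the same at all positions, including the ends.

\begin{definition}\label{def:compute}
  A finite sequence of sweeps \emph{computes} the CA $f$ if there is a
  constant $C$ such that, for all $x\in S^\Z$ and all large $L$, it maps
  $x_{[0,L)}$ to a word that agrees with $f(x)$ on $[C,L-C)$.
\end{definition}

A single right sweep that computes $f$ is a bijective sweeper in the sense
of~\cite{KSW}, so it exists only for left-closing $f$.

It is easier to work with a register that travels over blocks. Let $\ell$ be
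a power of $N$, and put $W=S^\ell$ and $n=|W|$. Elements of $W$ are called
\emph{letters}. Let $R$ be a finite set, the \emph{register}. A \emph{pass}
acts on $R\times W^t$, for every $t$, by applying a fixed permutation of
$R\times W$ to the register and the $j$th letter. A right pass does this for
$j=1,\dots,t$, and a left pass for $j=t,\dots,1$. A \emph{program} is a
finite sequence of passes and permutations of $R$. Its inverse is a program
with the same number of passes. A program \emph{computes} a CA if the
condition of Definition~\ref{def:compute} holds for $L=t\ell$ and for
\emph{every} initial value of the register.

\begin{lemma}\label{lem:sweeps}
  If a program with $k$ passes and smooth $|R|$ computes $f$, then $2k$
  sweeps compute $f$. If the program is a right pass followed by a left
  pass, two sweeps suffice.
\end{lemma}

\begin{proof}
  By conjugating the passes we can move all permutations of $R$ to the end,
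  where they may be omitted. By inserting idle passes we obtain at most $k$
  pairs, each a right pass followed by a left pass. Enlarge the register by
  an unused factor and by a counter modulo $\ell$, so that it becomes $S^b$.
  It is stored in the first $b$ cells of the tape.

  For a permutation $g$ of $R\times W$ define a permutation $\chi_g$ of
  $S^b\times S^\ell$ as follows. Apply $g$ if the counter is zero, then
  increment the counter, and then move the first of the $\ell$ symbols to the
  left of the register. Use the right sweep of $\chi_g$ for a right pass of
  $g$, and the left sweep of $(\chi_{g^{-1}})^{-1}$ for a left pass. After
  each pair the register is back in place and the counter has its initial
  value. All sweeps therefore act on the same consecutive blocks of length
  $\ell$, and these cover the tape apart from a bounded margin.
\end{proof}

For $r\le\ell$, the shift $\sigma^r$ is computed by a left pass with register
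$S^r$, namely $(\rho,yy')\mapsto(y,y'\rho)$ where $|y|=r$. It will therefore
be enough to compute $\sigma^{-r}f$.

\subsection{Running an automaton reversibly}

A probability distribution $\mu$ on the states of an automaton over $W$ is
\emph{stationary} if it is preserved by reading a uniformly random letter. A
rational stationary distribution always exists. It can be chosen strictly
positive if the automaton is a disjoint union of strongly connected ones.

\begin{lemma}\label{lem:encode}
  Let $\mu$ be stationary and let $|R|\mu$ have integer values. There are a
  map $\st$ from $R$ onto the support of $\mu$ and a permutation $\theta$ of
  $R\times W$ such that $\theta(\rho,a)=(\rho',z)$ implies
  $\st(\rho')=\st(\rho)\cdot a$.
\end{lemma}

\begin{proof}
  Give each state $s$ exactly $|R|\mu(s)$ preimages. By stationarity there
  are $n|R|\mu(s)$ pairs $(\rho,a)$ with $\st(\rho)\cdot a=s$. This is also
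  the number of pairs $(\rho',z)$ with $\st(\rho')=s$.
\end{proof}

A pass of $\theta$ runs the automaton and leaves the tape \emph{encoded}. The
pass of $\theta^{-1}$ in the opposite direction \emph{decodes} it. While
doing so it sees the states of the run again, and it restores the register.

\begin{lemma}\label{lem:transducer}
  In the setting of Lemma~\ref{lem:encode}, let $E$ be a finite set, and for
  each state $s$ let $\eta_s$ be a permutation of $E\times W$. Consider the
  transducer which, in state $(s,i)$ and on input $x$, computes
  $(i',y)=\eta_s(i,x)$, writes $y$ and goes to $(s\cdot y,i')$. A right pass
  and a left pass with register $R\times E$, started at $(\rho,i)$, replace
  the tape by the output of this transducer from $(\st(\rho),i)$.
\end{lemma}

\begin{proof}
  The right pass applies $\eta_{\st(\rho)}$ and then $\theta$, where $\rho$
  is the current value. The left pass decodes, without using $E$.
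\end{proof}

\subsection{Controlled maps}

Let $\Phi$ be a family of permutations of the sets $R\times W^t$. We call
$\Phi$ \emph{clean with $k$ passes} if there are a finite set $V\ni0$ and a
program with $k$ passes and register $V\times R$ that maps $(0,\xi)$ to
$(0,\Phi(\xi))$ for all $\xi$. We call $\Phi$ \emph{exact with $k$ passes} if
the program can be chosen to fix, in addition, every $(v,\xi)$ with $v\ne0$.
The set $V$ can always be enlarged by values on which the program is idle.
Hence exact maps can be composed, and the numbers of passes add.

\begin{lemma}\label{lem:commutator}
  The commutator of two clean maps with $k_1$ and $k_2$ passes is exact with
  $2k_1+2k_2$ passes.
\end{lemma}

\begin{proof}
  Arrange that $V_1\cap V_2=\{0\}$, and extend both programs idly to
  $V_1\cup V_2$. Being bijective, each of them preserves the three regions
  $v=0$, $v\in V_1\setminus\{0\}$ and $v\in V_2\setminus\{0\}$. On each of
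  the last two regions one program is the identity.
\end{proof}

\begin{definition}
  Fix a partition of $W$ into \emph{classes} and an integer $h\ge0$. Fix also
  a strongly connected automaton in which letters of the same class act
  identically, with a start state that is a function of $\rho\in R$. For
  $x\in W^t$ let $s_j$ be the state reached by reading $x_t,\dots,x_{j+1}$.
  Let $\omega_j$ be the sequence of classes of $x_{j-h},\dots,x_{j-1}$, where
  $x_i=0^\ell$ for $i\le0$. A \emph{controlled map} fixes $\rho$ and replaces
  each $x_j$ by $g_{s_j,\omega_j}(x_j)$, where the $g_{s,\omega}$ are
  permutations of $W$ that preserve every class.
\end{definition}

Such a map changes neither the $s_j$ nor the $\omega_j$. Controlled maps with
the same underlying data are therefore composed by composing the
$g_{s,\omega}$.

\begin{lemma}\label{lem:controlled}
  For every controlled map $\Phi$ there is an exact map on
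  $S\times R\times W^t$, with at most $28$ passes, that acts as $\Phi$ on
  $R\times W^t$. It may change the additional component $S$.
\end{lemma}

\begin{proof}
  (i) \emph{Every controlled map is clean with three passes.} Let $V$ consist
  of a register from Lemma~\ref{lem:encode} and a queue of $h$ letters. A
  permutation depending on $\rho$ sends $0\in V$ to a value with the required
  start state and with zeros in the queue. A left pass encodes. A right pass
  decodes $x_j$, at which point it knows $s_j$ and finds $\omega_j$ in the
  queue. It pushes $g_{s_j,\omega_j}(x_j)$ into the queue and writes out the
  oldest letter. A left pass undoes the displacement caused by the queue and
  restores its contents. Finally undo the first permutation.

  (ii) \emph{Even permutations.} In each class with at least two letters
  choose two letters $y^0,y^1$. Call position $j$ \emph{active} if $x_j$ is
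  one of the two chosen letters of its class and $g_{s_j,\omega_j}$ is odd on
  that class. Let $\tau$ exchange $y^0$ and $y^1$ at all active positions.
  Then $\tau$ is a controlled involution, and the permutations defining
  $\Phi\tau$ are even on every class. An even permutation is a commutator in
  the symmetric group~\cite{Ore}. So $\Phi\tau$ is a commutator of two
  controlled maps, and it is exact with $12$ passes.

  (iii) \emph{Signs.} For $I\subseteq S$ let $\tau_I$ apply $\tau$ when the
  additional component lies in $I$. This map is clean with three passes. If
  $|I|$ is even, split $I$ into halves $I'$ and $I''$. Then $\tau_I$ is the
  commutator of $\tau_{I'}$ and a permutation of $S$ exchanging the halves,
  so it is exact with $6$ passes. For even $N$ this finishes the proof. For
  odd $N$ it remains to deal with $\tau_0=\tau_{\{0\}}$.

  Fix a start state. Put $\varphi(x)=1$ if $x$ has an active position and the
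  leftmost one carries $y^1$, and put $\varphi(x)=0$ otherwise. The function
  $\varphi$ is computed by an automaton reading from right to left. We claim
  that the minimal such automaton is strongly connected. This is clear if no
  position can ever be active. Otherwise, given $x$, choose $z$ so that the
  controlling automaton is back at its start state after reading $zx$, and so
  that $zx$ has an active position in $z$ with at least $h$ letters to its
  left. Replace every $y^1$ in $z$ by $y^0$. Then
  $\varphi(z'zx)=\varphi(z')$ for all $z'$. So the initial state of the
  minimal automaton is reachable from every state, as claimed.

  Let $\psi$ exchange the values $0$ and $1$ of the additional component when
  $\varphi(x)=1$. Apply Lemma~\ref{lem:encode} to the disjoint union of the
  minimal automata for all start states. Encoding, exchanging and decoding
  shows that $\psi$ is clean with two passes.

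  If $x$ has no active position, $\psi$ and $\tau_0$ fix $S\times\{x\}$
  pointwise. Otherwise exactly one of $x$ and $\tau(x)$ has $\varphi=1$, and
  on $S\times\{x,\tau(x)\}$ the two maps are transpositions with one point in
  common. Thus $(\psi\tau_0)^3$ is the identity, and
  $\tau_0\psi=\psi\tau_0\psi\tau_0$ is a commutator, exact with $10$ passes.
  The map $\tau_{S\setminus\{0\}}\tau_0\psi$ acts as $\tau$ on $R\times W^t$.
  In total we have used $12+6+10$ passes.
\end{proof}

\section{Realization of surjective CA}

In this section $f$ is a surjective CA on $S^\Z$, and $\ell\ge2r$.

\subsection{Two sweeps and one blank}

A \emph{type} is a vector $\one M_w$ with $w\in S^*$. Types have nonnegative
integer entries with sum $|Q|$, so they form a finite set $\TT$, which
contains $\one$. For each type $v$ choose a set $E(v)$ with exactly $v_q$
elements \emph{lying over} each vertex $q$. Write $q(i)$ for the vertex under
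$i$. For each $v$ and each matrix $M=M_a$ with $a\in W$, fix a bijection
\begin{equation}\label{eq:step}
  \{(i,q') \mid i\in E(v),\ M(q(i),q')=1\}\longrightarrow E(vM)
\end{equation}
that sends $(i,q')$ to an element over $q'$. We call $i$ the
\emph{predecessor} of that element. Composing along a word $w$ over $W$ gives
a predecessor map $E(vM_w)\to E(v)$.

\begin{lemma}\label{lem:bulk}
  The CA $\sigma^{-r}f$ is computed by a right pass followed by a left pass,
  with a register whose size need not be smooth.
\end{lemma}

\begin{proof}
  Use the automaton on $\TT$ with $v\cdot a=vM_a$. An element $i\in E(v)$ and
  an input letter determine a path from $q(i)$, with some output $a$ and
  endpoint $q'$. Since $M_a$ has entries in $\{0,1\}$, the path is determined
  by $(i,a,q')$. With~\eqref{eq:step} we obtain a bijection
  \[
    E(v)\times W\longrightarrow\bigsqcup_{a\in W}E(vM_a).
  \]
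  All the sets $E(v)$ have size $|Q|$, so Lemma~\ref{lem:transducer} applies.
  The transducer follows a path in the de Bruijn graph and writes its output.
\end{proof}

\begin{theorem}\label{thm:two}
  For every surjective CA $f$ there are a right sweep and a left sweep that
  together compute $f$ on all tapes whose first symbol is $0$.
\end{theorem}

\begin{proof}
  Let $s$ be the size of the register in Lemma~\ref{lem:bulk}. For large $b$,
  some subset of $S^b$ has size divisible by $s$ and contains every word
  starting with $0$. Run disjoint copies of the program on this subset, and
  be idle elsewhere. Merge the pass for $\sigma^r$ into the left pass. The
  construction of Lemma~\ref{lem:sweeps}, with $S^b$ stored in the first
  cells, gives the two sweeps.
\end{proof}

The rest of this section removes the blank.

\subsection{Sheets}

The next lemma is standard material on unambiguous monoids of relations
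(see~\cite{BPR}), and its last equation is a form of Welch's index
relation~\cite{Hedlund}. We give a proof because we need to keep track of
lengths. Permutation matrices act on indices from the right.

\begin{lemma}\label{lem:sheets}
  There are an integer $p\ge2r$, a word $\varepsilon\in S^p$, a set $D$ of
  size $d\ge1$ and a factorization $M_\varepsilon=BA$, with $B$ of size
  $Q\times D$ and $A$ of size $D\times Q$, such that all $M_wB$ and $AM_w$
  have entries in $\{0,1\}$ and the following hold for $H(w)=AM_wB$.
  \begin{itemize}
  \item[(a)] The set $G=\{H(w)\mid w\in S^p\}$ is a transitive permutation
    group on $D$, and it contains $H(w)$ whenever $p$ divides $|w|$.
  \item[(b)] There is a permutation $\gamma$ of $D$ with
    $H(w)\in G\gamma^{|w|}$ for all $w$.
  \item[(c)] All columns of all $M_wB$ have the same sum $\lambda$, all rows
    of all $AM_w$ have the same sum $\nu$, and $d\lambda\nu=|Q|$.
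  \end{itemize}
\end{lemma}

\begin{proof}
  The sets $P_t=\{M_w\mid w\in S^t\}$ satisfy $P_tP_{t'}=P_{t+t'}$, and there
  are finitely many of them. So $P=P_p$ satisfies $PP=P$ for some $p\ge2r$.
  Let $e=M_\varepsilon$ be an idempotent in the minimal ideal of the finite
  semigroup $P$. Then $ePe$ is a group.

  Let $D=\{k\mid e(k,k)=1\}$, and let $B$ and $A$ consist of the columns and
  the rows of $e$ indexed by $D$. If $e(q,q')=1$, there is exactly one $k$
  with $e(q,k)=e(k,q')=1$. Since $e^3=e$, this uniqueness forces $k\in D$.
  Hence $e=BA$. It also forces $q=q'$ when $q,q'\in D$, so $AB=\Id$. The
  matrices $M_wB$ and $AM_w$ are submatrices of $M_we$ and $eM_w$.

  (a) The map $M\mapsto AMB$ is a homomorphism from $ePe$ onto $G$ that sends
  $e$ to $\Id$. A nonnegative integer matrix with a nonnegative integer
  inverse is a permutation matrix. The group is transitive because
  $\sum_{w\in S^p}H(w)$ is positive. The last claim follows from $PP=P$.

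  (b) Put $\gamma=H(0)$. We have $H(w)H(w')=H(w\varepsilon w')$, so (a) shows
  that $\gamma^p$ and $H(w)\gamma^{(p-1)|w|}$ belong to $G$.

  (c) Among the columns of the matrices $M_wB$ choose one, $b$, with maximal
  sum $\lambda$. The sum of $M_wb$, averaged over the words $w$ of a given
  length, is $\lambda$. So every $M_wb$ has sum $\lambda$. These vectors
  include the $BgAb$ with $g\in G$. As $Ab$ is a unit vector, they include
  all columns of $B$, and hence all columns of all $M_wB$. Rows are treated
  symmetrically. The entries of $e=BA$ sum to $d\lambda\nu$.
\end{proof}

The elements of $D$ are the \emph{sheets}. By (c), for every type $v$ and
sheet $k$ there are exactly $\lambda$ elements $i\in E(v)$ with
$B(q(i),k)=1$. Enumerate them as $i(v,k,c)$ with $c\in[\lambda]$.

\subsection{A transducer with a smooth register}

For $z\in\Z^{\TT}$ write $\bar z=\sum_v z_vv$. Let
$\Lambda=\{z\mid\bar z=0\}$, and fix a basis of this lattice. Choose
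$t_0\in[p,2p)$ congruent modulo $p$ to infinitely many powers of $N$. For a
positive integer $K$ put
\[
  \kappa=K|G|\nu N^{t_0}/|Q|.
\]
A \emph{list} is a sequence $(v_\alpha)_{\alpha\in[\kappa]}$ of types with
sum $\kappa\one$. Since $\sum_{|w|=t}\one M_w=N^t\one$, every type occurs in
some sum of types that is a multiple of $\one$. We can add such sums and pad
with copies of $\one$. For large $K$ there is thus a list whose multiplicity
vector $m_0\in\Z^\TT$ stays nonnegative when a basis vector of $\Lambda$ is
added or subtracted. The vectors so obtained also belong to lists. Fix $K$
and $m_0$.

Now let $\ell\equiv t_0\pmod p$ be a large power of $N$. For every $g\in G$
there are more than $K$ words $x$ of length $\ell-t_0$ with $M_x=BgA$.
Indeed, take $x=\varepsilon z\varepsilon z'\varepsilon$, with $z$ arbitrary
of the appropriate length and $z'\in S^p$ such that $H(z)H(z')=g$. Select $K$
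of these words for each $g$. A letter is \emph{special} if it is a selected
word followed by an arbitrary word of length $t_0$, and \emph{ordinary}
otherwise. Every special letter has the same matrix as some ordinary letter.

Let $U$ be the set of special letters. We write them as $u=(g,y)$, where
$y\in[K]\times S^{t_0}$, and we denote the suffix of length $t_0$ by $w_y$.
Then $M_u=B(AM_u)$ and $AM_u=gAM_{w_y}$. All entries of $\sum_{u\in U}AM_u$
equal $\kappa$, and $|U|=d\lambda\kappa$. So for each sheet $k$ the set
\[
  Z_k=\{(u,q)\in U\times Q\mid (AM_u)(k,q)=1\}
\]
has $\kappa$ elements over each $q$. For each list and each $k$ fix a
bijection
\begin{equation}\label{eq:regroup}
  Z_k\longrightarrow\bigsqcup_{\alpha\in[\kappa]}E(v_\alpha)
\end{equation}
that preserves the underlying vertex. Fix also an arbitrary identification of
$U$ with $D\times[\lambda]\times[\kappa]$. A special letter read in this way
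is a \emph{label} $(k,c,\alpha)$.

We modify the transducer of Lemma~\ref{lem:bulk}. Besides $v$ and $i\in E(v)$
it remembers a \emph{context}: the last $h$ letters written, with each
special letter replaced by $*$. A list is assigned to every context. The
number $h$ and this assignment will be chosen in Lemma~\ref{lem:smooth}.
Suppose that the input letter leads from $q(i)$ to $q'$.
\begin{itemize}
\item If the output of this path is ordinary, the transducer acts as before.
\item If the output is $u\in U$, there is a unique $k$ with $B(q(i),k)=1$ and
  $(u,q')\in Z_k$. Write $i=i(v,k,c)$. For the list of the current context,
  \eqref{eq:regroup} sends $(u,q')$ to some $i'\in E(v_\alpha)$. The
  transducer writes the label $(k,c,\alpha)$ and continues with $v_\alpha$
  and $i'$.
\end{itemize}
The second case is a bijection from the pairs ($i$, input) with special
output onto the pairs (label, element of $E(v_\alpha)$). In both cases the
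new type and context are determined by the old ones and the letter written.
So this transducer has the form required by Lemma~\ref{lem:transducer}, for
an automaton whose states are the pairs (type, context). It still follows the
correct path, and it writes all ordinary outputs correctly.

\begin{lemma}\label{lem:smooth}
  The number $h$ and the lists can be chosen so that this automaton has a
  stationary distribution with values in $\Z[1/N]$.
\end{lemma}

\begin{proof}
  Let $T(v,v')$ be the number of ordinary letters $a$ with $vM_a=v'$, and put
  $\Delta=n\,\Id-T$. The row sums of $T$ are less than $n$, so $\Delta$ is
  invertible over $\mathbb{Q}$. Also
  \[
    \overline{z\Delta}=\bar z\Bigl(n\,\Id-\sum_{a\notin U}M_a\Bigr).
  \]
  Hence $\Lambda\Delta$ is a subgroup of $\Lambda$, of finite index. Fix a
  finite set of coset representatives. Let $\delta\in\Z^\TT$ be the unit
  vector at the type $\one$. Then
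  $\overline{\delta\Delta}=\sum_{u\in U}\one M_u=d\lambda\kappa\one$, so
  \[
    z_0=d\lambda m_0-\delta\Delta\in\Lambda.
  \]
  As $d\lambda$ divides $n$, for every $h\ge1$ there is $z_1\in\Lambda$ such
  that
  \[
    z=z_1\Delta-\frac{n^h}{d\lambda}\,z_0
  \]
  is one of the representatives. Thus $z$ is a sum of basis vectors and their
  negatives, and the number of summands is bounded independently of $h$. Take
  $h$ so large that each summand can be given its own context consisting of
  ordinary letters. Assign to that context a list with multiplicity vector
  $m_0$ plus the summand. Use $m_0$ for all other contexts.

  Feed the automaton a left-infinite sequence of independent uniform letters.
  Its state is almost surely determined by this sequence, since a special
  letter and the $h$ letters before it determine the state. The law $\mu$ of
  the state is stationary. The expected multiplicity vector of the current
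  list is $m_0+n^{-h}z$, and each $\alpha$ occurs in $d\lambda$ labels. The
  law $\pi$ of the type therefore satisfies
  $n\pi=\pi T+d\lambda(m_0+n^{-h}z)$. By the choice of $z$, the unique
  solution is
  \[
    \pi=\delta+d\lambda\,n^{-h}z_1,
  \]
  which has entries in $\Z[1/N]$.

  If the context $\omega$ contains a $*$, the event that the state is
  $(v,\omega)$ depends on the last $2h$ letters only. If it does not, then
  $\mu(v,\omega)=n^{-h}\sum\pi(v')$, summed over the $v'$ with
  $v'M_\omega=v$. In both cases $\mu(v,\omega)\in\Z[1/N]$.
\end{proof}

\subsection{Restoring the special letters}

Consider a label $(k,c,\alpha)$ written by the transducer. Let
$(k',c',\alpha')$ be the next label, and let $w$ be the word of ordinary
letters between them. Its length $|w|$ is counted in symbols of $S$. Just
before the second label the transducer holds the element
$i(v_\alpha M_w,k',c')$. Its predecessor along $w$ lies in $E(v_\alpha)$, and
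corresponds under~\eqref{eq:regroup} to a pair $(u,q)\in Z_k$. This $u$ is
the true output at the position of the first label. For fixed context, $k$,
$k'$ and $w$, this recipe defines a map $\Theta:(c',\alpha)\mapsto u$.

\begin{lemma}\label{lem:theta}
  The map $\Theta$ is a bijection from $[\lambda]\times[\kappa]$ onto
  $\{u\in U\mid kH(uw)=k'\}$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:step}, an element $i\in E(v_\alpha)$ is the predecessor of
  exactly $(M_wB)(q(i),k')$ of the elements $i(v_\alpha M_w,k',c')$, and this
  number is $0$ or $1$. So the pairs $(c',\alpha)$ correspond bijectively to
  the pairs $(u,q)\in Z_k$ with $(M_wB)(q,k')=1$. For a given $u$, the number
  of such $q$ is $(AM_uM_wB)(k,k')=H(uw)(k,k')$.
\end{proof}

\begin{lemma}\label{lem:exact}
  There is an exact map with at most $59$ passes, on a register $R$ of smooth
  size, that computes $\sigma^{-r}f$ for every initial value in $R$.
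\end{lemma}

\begin{proof}
  We use four stages. The first and third are programs with smooth registers,
  so they are exact with $V=\{0\}$. The other two come from
  Lemma~\ref{lem:controlled}.

  \medskip\noindent
  (i) \emph{Run the transducer} ($2$ passes). By Lemmas~\ref{lem:transducer}
  and~\ref{lem:smooth} this can be done with a smooth register. We make two
  additions.

  The first provides a successor for the last label. Between the two passes
  the register determines the final type $v$ and holds the final $i\in E(v)$.
  Map each triple $(a,k,c)\in W\times D\times[\lambda]$ to the predecessor of
  $i(vM_a,k,c)$ in $E(v)$. Each $i$ is the image of
  \[
    \sum_{a\in W}\sum_{k\in D}(M_aB)(q(i),k)=\frac{n}{|Q|}\,d\lambda
    =\frac n\nu
  \]
  triples. Give the register an extra factor of smooth size $n/\nu$. A
  permutation of the register then replaces $i$ and the extra factor by a
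  triple $(a,k,c)$ that maps to $i$. We regard the tape as continued by an
  ordinary letter with matrix $M_a$ and by a label with fields $k$ and $c$.
  With this virtual continuation, $\Theta$ gives the true output at the last
  real label too.

  Secondly, whenever the left pass has decoded a label, it exchanges the field
  $c$ of the label with the field $c$ of the register. After this stage each
  label reads $(k,c',\alpha)$, where $c'$ comes from the next label.

  \medskip\noindent
  (ii) \emph{Normalize the labels} ($28$ passes). Given $w$, define for
  $u=(g,y)$
  \[
    u^\circ=\bigl(g\,H(w_yw)\,\gamma^{-t_0-|w|},\,y\bigr).
  \]
  By Lemma~\ref{lem:sheets}(b), $u\mapsto u^\circ$ is a permutation of $U$.
  Since $H(uw)=gH(w_yw)$, it maps the range of $\Theta$ onto
  \[
    U(k,k^*)=\{(g,y)\in U\mid kg=k^*\},
    \qquad\text{where } k^*=k'\gamma^{-t_0-|w|}.
  \]
  As $G$ is transitive, all the sets $U(k,k^*)$ have size $\lambda\kappa$.
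  Fix bijections $\beta_{k,k^*}:[\lambda]\times[\kappa]\to U(k,k^*)$. In each
  label keep $k$ and replace $(c',\alpha)$ by
  \[
    b=\beta_{k,k^*}^{-1}\bigl(\Theta(c',\alpha)^\circ\bigr).
  \]
  By Lemma~\ref{lem:theta} this permutes the labels with first field $k$.

  It is a controlled map. Let each ordinary letter form a class, and let the
  labels with a given first field form a class. The classes of the previous
  $h$ letters determine the context. The automaton, reading from right to
  left, records $k'$, $M_w$, $\gamma^{|w|}$ and the predecessor maps
  $E(vM_w)\to E(v)$ for all $v\in\TT$. These data take finitely many values.
  They are updated at an ordinary letter and reset at a label, so the states
  reachable from the resets form a strongly connected automaton. The start
  state is the one given by the virtual continuation.

  \medskip\noindent
  (iii) \emph{Remove the sheets} ($1$ pass). Use the field of the register
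  that holds the sheet of the virtual label. Multiply it by $\gamma^{-\ell}$
  for the virtual ordinary letter, and start a left pass. At an ordinary
  letter, multiply the field by $\gamma^{-\ell}$. At a label $(k,b)$ the field
  then holds $k'\gamma^{-|w|}$, which determines $k^*$. Write
  $\beta_{k,k^*}(b)$ and put $k$ in the field. This step is bijective, because
  $k$ and the written letter $(g,y)$ determine $k^*=kg$ and then $b$. Each
  special position now holds $u^\circ$, where $u$ is its true output.

  \medskip\noindent
  (iv) \emph{Replace $u^\circ$ by $u$} ($28$ passes). This is a controlled map
  in which $U$ is one class and the automaton records $M_w$ and
  $\gamma^{|w|}$. Its start state is determined by the field $a$ of the
  register.

  \medskip
  In the first $h$ positions, stage (ii) may use a different context from the
  transducer. This affects neither the fields $k$ nor the set of special
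  positions, so any errors stay in those $h$ positions.
\end{proof}

\begin{theorem}\label{thm:main}
  For a CA $f$ on $S^\Z$ the following are equivalent.
  \begin{itemize}
  \item[(a)] $f$ is surjective.
  \item[(b)] $f$ is computed by finitely many sweeps of bijective block rules.
  \item[(c)] $f$ is computed by $124$ sweeps of bijective block rules.
  \end{itemize}
\end{theorem}

\begin{proof}
  Clearly (c) implies (b). Sweeps permute $S^L$, so under (b) every word
  occurs in the image of $f$, and (a) follows by compactness.

  Assume (a). Let $V\times R$ be the register of the program behind
  Lemma~\ref{lem:exact}, and let $s$ be the size of the register in
  Lemma~\ref{lem:bulk}, for the same $\ell$. Choose $b$ with $N^b\ge s|V|$,
  and use the smooth register $S^b\times R$. Divide $S^b$ into sets of size
  $s$ and a remainder of fewer than $s$ values.

  First run the program of Lemma~\ref{lem:bulk} on each of the sets of size
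  $s$, idling on the remainder. Next, for each value in the remainder, choose
  a copy of $V$ in $S^b$ in which this value plays the role of $0$. These
  copies can be taken disjoint. Run the program of Lemma~\ref{lem:exact} on
  all of them at once, idling elsewhere. By exactness, this second program has
  no net effect unless the value lies in the remainder.

  Whatever the initial value, exactly one of the two programs takes effect, so
  together they compute $\sigma^{-r}f$. With the pass for $\sigma^r$ we have
  used at most $2+59+1=62$ passes. Lemma~\ref{lem:sweeps} gives (c).
\end{proof}

All choices above can be made effectively from the local rule. Since
surjectivity is decidable~\cite{AP}, so is the existence of a sequence of
sweeps.

\section{Two dimensions}

Let $\chi$ permute the patterns on a square window. A \emph{sweep} of $\chi$
over an $L\times L$ array applies $\chi$ once at every position where the
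window fits. The positions are taken in increasing order of a fixed nonzero
linear function $\Z^2\to\mathbb{R}$, with ties broken in any way that does
not depend on the contents. This includes all scans by rows, columns or
diagonals. A sequence of sweeps \emph{computes} a CA $f$ on $\Z^2$ if, as in
Definition~\ref{def:compute}, the result is correct outside a margin of
bounded width.

Run backwards, such a sequence finds preimages. We construct a surjective CA
for which finding a preimage requires arbitrarily many exchanges between two
distant regions. As in Kari's undecidability proofs~\cite{Kari94}, a static
layer draws a directed graph, and bits are added along its arcs.

\subsection{Bars and links}

The static layer has four tracks. On each track a cell is either blank, or
carries a sign $\pm1$ and a set of \emph{link types}. A \emph{run} is a
maximal horizontal interval of cells with the same sign on one track, and a
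\emph{bar} is a finite run. A link type specifies a source track and sign, a
target track and sign, a displacement $(\delta_1,\delta_2)$ with
$\delta_1\in\{-1,0,1\}$ and $\delta_2=\pm1$, and a growth $g\in\{0,1\}$. If
$g=0$, both signs must equal $\delta_2$.

There is a \emph{link} of a given type from a bar $I$ to a bar $I'$ if the
tracks and signs are as specified, the left end of $I'$ is displaced by
$(\delta_1,\delta_2)$ from that of $I$, $|I'|=|I|+g$, and the type is listed
at the left end of $I$. Links form no cycles. Indeed, along a cycle the length
would be constant, hence so would the sign, and the height would be strictly
monotone.

To make links local, give every cell a \emph{main node} for each track, and an
\emph{outward node} and a \emph{return node} for each link type. Fix a type,
and write $z'=z+(\delta_1,\delta_2)$. Call a cell $z$ \emph{matched} if $z$
has the source sign on the source track and $z'$ has the target sign on the
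target track. A matched cell is \emph{initial} if $z$ and $z'$ are the left
ends of their runs. It is \emph{final} if the two runs end at $z$ and
$z'+(g,0)$. Draw the following arcs.
\begin{itemize}
\item Between horizontally adjacent matched cells, an arc to the right joining
  their outward nodes and an arc to the left joining their return nodes.
\item At a final cell, an arc from the outward node to the return node.
\item At an initial cell $z$ where the type is listed, an arc from the source
  main node to the outward node, and an arc from the return node to the target
  main node at $z'$.
\end{itemize}
The paths from one main node to the next correspond bijectively to the links.
Every cycle would have to contain a main node, so there are no cycles.

Each node $v$ carries a bit $x_v$. Let $f_2$ be the CA that keeps the static
layer and replaces $x_v$ by $x_v+\sum_{u\to v}x_u$ modulo $2$.

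\begin{lemma}
  The CA $f_2$ is surjective.
\end{lemma}

\begin{proof}
  Consider two configurations with the same static layer that differ on a
  finite nonempty set of nodes. Some node of this set receives no arc from the
  set, and the images differ at that node. So $f_2$ is pre-injective, and it
  is surjective by Myhill's theorem~\cite{Myhill}.
\end{proof}

\subsection{The lower bound}

The following lemma is a round elimination argument in the style of those for
pointer chasing~\cite{NW}.

\begin{lemma}\label{lem:rounds}
  Fix $J$ and $C$, and let $x_0\in\mathbb{F}_2^w$ be nonzero. Of the matrices
  $A_1,\dots,A_J\in\mathbb{F}_2^{w\times w}$, Alice knows those with odd index
  and Bob those with even index. They deterministically exchange $J-1$
  messages of at most $Cw$ bits, the $j$th being sent by the owner of
  $A_{j+1}$. For large $w$, the messages cannot always determine
  $A_J\cdots A_1x_0$.
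\end{lemma}

\begin{proof}
  Put $x_j=A_jx_{j-1}$. Implied constants depend only on $J$ and $C$. For
  $j=1,\dots,J$ we find a set of inputs for each player, of density
  $2^{-O(w)}$, with two properties. On the product of the sets, $x_{j-1}$ and
  the first $j-1$ messages are constant. Under the uniform distribution on
  this product, $x_j$ has entropy at least $w-O(1)$. For $j=1$ take all
  inputs.

  Given the sets for $j<J$, call a value of $x_j$ heavy if its probability is
  at least $2^{-2w}$. The other values have total probability at most
  $2^{-w}$. If the heavy values spanned a space of dimension less than $w/2$,
  the entropy would be at most $w/2+2$. So there are linearly independent
  heavy values $y_1,\dots,y_m$ with $m\ge w/2$.

  Restrict the owner of $A_{j+1}$ to the inputs that give the most frequent
  $j$th message. This set still has density $2^{-O(w)}$, so $A_{j+1}$ has
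  entropy at least $w^2-O(w)$. Hence $(A_{j+1}y_1,\dots,A_{j+1}y_m)$ has
  entropy at least $mw-O(w)$, and some $A_{j+1}y_i$ has entropy at least
  $w-O(1)$. Restrict the other player to the inputs with $x_j=y_i$, which
  loses a factor of at most $2^{2w}$. These are the sets for $j+1$.

  For $j=J$, all messages are constant and $x_J$ is not.
\end{proof}

\begin{theorem}\label{thm:plane}
  The surjective two-dimensional CA $f_2$ is not computed by any finite
  sequence of sweeps of bijective block rules.
\end{theorem}

\begin{proof}
  Suppose that $k$ sweeps compute $f_2$, and put $J=2k+2$. We encode matrices
  $A_1,\dots,A_J$ in a pattern. Constants may depend on the sweeps but not on
  $w$.

  A \emph{wire} is a chain of linked bars of equal length. It moves up or down
  according to its sign, and it can drift sideways by one cell per row. Stage
  $j$ uses a bundle of $w$ wires made of bars of length $j$, at horizontal
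  spacing $J+1$. Odd stages move up and use two of the tracks. Even stages
  move down and use the other two.

  To apply $A_j$, let the bundle run vertically on one track, and let $w$ new
  wires cross it diagonally on the other. Where the left ends of old wire $i$
  and new wire $i'$ meet, add a link from the old wire to the next bar of the
  new one if $A_j(i',i)=1$. Continue with the new wires. To pass to stage
  $j+1$, link the last bar of each wire to a bar that is one cell longer and
  has the opposite sign. Both operations fit in a square of side $O(w)$.

  Take two boxes of side $O(w)$, a lower one for Alice and an upper one for
  Bob. Stage $j$ begins in the box of the owner of $A_j$, applies $A_j$ there,
  and travels to the other box. The last stage ends between the boxes. Inside
  the boxes the bundles move sideways, so that different stages travel in
  disjoint parallel corridors. Choose the direction of the corridors so that
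  none of the $k$ linear functions vanishes on it, and make their length a
  large multiple of $w$. Then, in every sweep, all windows meeting one box
  come before all windows meeting the other.

  Write $x_0$ on the main nodes at the start of stage $1$, and set all other
  bits to zero. Surround the network with enough blank cells to keep it away
  from the margin. Outside the boxes this pattern does not depend on the
  matrices. The inverse of the sequence of sweeps produces a preimage of its
  interior. In the preimage, the bit of a node of the network is its bit in
  the pattern plus the bits of its predecessors. So the ends of the last wires
  carry $A_J\cdots A_1x_0$.

  Alice and Bob can simulate the inverse sweeps. Each keeps the contents of
  one box, and both keep all cells outside the boxes. When a window straddles
  the boundary of a box, its owner announces the contents of the window. Each
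  sweep thus costs two messages of $O(w)$ bits, and the messages determine the
  final contents of all cells outside the boxes. After merging consecutive
  messages of the same player and adding empty ones, we have a protocol that
  contradicts Lemma~\ref{lem:rounds}.
\end{proof}

\section{Future work and open problems}

We have made no attempt to minimize the constant in Theorem~\ref{thm:main}.
One sweep is not enough, by~\cite{KSW}, and all but two of our sweeps serve
only to dispense with the blank cell.

\begin{question}
  Is every surjective one-dimensional CA computed by two sweeps, with no
  assumption on the tape?
\end{question}

The proof of Theorem~\ref{thm:plane} bounds rounds of communication, so it
depends on the order in which a sweep visits the cells.

\begin{question}
  Is every surjective two-dimensional CA computed on $L\times L$ arrays, up to
  a bounded margin, by a polynomial number of local reversible gates applied
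  in an arbitrary order?
\end{question}

\end{document}
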